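\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\PP{\mathbf{P}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cM{\mathcal{M}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cF{\mathcal{F}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Gaussian maps, Harris' bound and canonical curves in Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For a smooth complex projective variety $X$ of dimension $n$, a line bundle $L$ on $X$ and an integer $g\geq 2$, let $\cS_g(X,L)$ be the moduli stack of pairs $(C,f)$, where $C$ is a smooth curve of genus $g$ and $f:C\to X$ is a map with $f^*L\cong K_C$. When $L$ is very ample, these are the linear projections of canonical curves which land in $X$.

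Two cases have been studied at length. For $(X,L)=(\PP^r,\OO(2))$ one obtains theta-characteristics with $r+1$ sections. Harris showed that these occur in codimension at most $\binom{r+1}{2}$, far less than the determinantal estimate (cf. \cite{H}). Farkas asked to what extent this bound is sharp and proved that it is attained in large genus for $r\leq 11$, $r\neq 10$ (cf. \cite{F1}). His conjecture for arbitrary $r$ was established by Benzo \cite{B}. For the Grassmannian $X=G(2,k)$ one obtains rank two bundles with canonical determinant and $k$ sections. Here the determinantal estimate was corrected by Bertram--Feinberg and Mukai (cf. \cite{BF}, \cite{M1}), and Teixidor showed that the corrected bound is attained in large genus (cf. \cite{T}). These loci have recently been used to prove that $\overline{\cM}_{16}$ is uniruled and that $\overline{\cM}_{19}$ is of general type (cf. \cite{FV}, \cite{F2}).

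Other homogeneous targets appear in Mukai's models of curves of low genus (cf. \cite{M2}), but much less is known about them for arbitrary $g$. Already for Grassmannians of higher rank, a corrected dimension estimate has been obtained only in special cases (cf. \cite{O1}, \cite{O2}, \cite{Z}). In this paper we prove Harris' bound for every pair $(X,L)$, and we show by a single construction that it is sharp for a large class of Fano varieties.

Let $J$ be the bundle of first order jets of sections of $L$, and write $j(s)$ for the jet of $s$. A map $f:C\to X$ induces
$$\gamma_f:H^0(X,L)\longrightarrow H^0(C,f^*J),\qquad s\mapsto f^*j(s).$$
Its kernel consists of the sections which are singular along $f(C)$.

\begin{theorem}\label{bound}
Every component of $\cS_g(X,L)$ passing through $(C,f)$ has dimension at least
$$-K_X\cdot f_*C+(2-n)(g-1)-1+\rk(\gamma_f).$$
\end{theorem}

The last term is the correction to the naive count. If $(X,L)=(\PP^r,\OO(2))$ and $f(C)$ spans $\PP^r$, it equals $\binom{r+2}{2}$, and dividing by $PGL_{r+1}$ leaves Harris' number $3g-3-\binom{r+1}{2}$.

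We call $f$ \emph{nondegenerate} if $f^*:H^0(L)\to H^0(K_C)$ is injective, in which case so is $\gamma_f$. A component of $\cS_g(X,L)$ is \emph{regular} if it is generically smooth, its general point is nondegenerate, and its dimension equals
$$-K_X\cdot f_*C+(2-n)(g-1)-1+h^0(X,L).$$
Regular components can be produced from rational curves on $X$. Degrees of curves are always taken with respect to $L$.

\begin{theorem}\label{sharp}
Let $X$ be a smooth projective variety of dimension $n\geq 2$ and Picard number one, with $L$ ample. Suppose that for some $e\geq 1$ there is a rational curve of degree $2e$ through $e+1$ general points of $X$. Then $\cS_g(X,L)$ has a regular component for every $g\equiv 1 \bmod e$ with $g>2e^2(e+2)(n+1)^3$.
\end{theorem}

For instance, if two general points of $X$ lie on a conic, the bound is sharp for all $g>6(n+1)^3$. Theta-characteristics are the case of the Veronese variety. Our main result says when the general curve occurs.

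\begin{theorem}\label{main}
Let $X$ be a K\"ahler--Einstein Fano manifold of dimension $n\geq 2$, with $\mathrm{Pic}(X)=\mathbb Z\cdot L$ and $-K_X=\iota L$, where $\iota>0$. There is an integer $\delta\geq 1$, equal to $1$ when $X$ is homogeneous, such that for all large $g\equiv 1\bmod \delta$ the following hold:
\begin{enumerate}
\item If $2\iota\geq n+1$, then $\cS_g(X,L)$ has a regular component.
\item If $2\iota\geq n+2$, then $\cS_g(X,L)$ has a regular component dominating $\cM_g$. Thus the general curve $C$ of genus $g$ admits nondegenerate maps to $X$ with $f^*L\cong K_C$, and their space has a generically smooth component of dimension
$$(2\iota-n-1)(g-1)+h^0(X,L)-1.$$
\end{enumerate}
\end{theorem}

The inequality in (2) cannot be weakened. For $2\iota\leq n$ the displayed number is negative in large genus. For $X=G(3,8)$, where $2\iota=n+1$, it is smaller than the dimension of $\mathrm{Aut}(X)$, which acts freely on nondegenerate maps. Among the varieties covered by (2) are $G(3,6)$, $G(3,7)$, $LG(3,6)$, the spinor varieties of dimension $10$, $15$ and $21$, the Cayley plane and the Freudenthal variety $E_7/P_7$. The general canonical curve of every large genus can therefore be projected into each of them so that its image spans the ambient space.

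We now turn to vector bundles. For a line bundle $N$ on $C$, let $\cG^k_{r,N}(C)$ be the stack of rank $r$ bundles $E$ endowed with an isomorphism $\det E\cong N$ and a $k$-dimensional subspace $V\subset H^0(E)$. Set $\rho=r^2(g-1)+1-k(k-\chi(E))$, so that the determinantal estimate for its dimension is $\rho-g$. Osserman proved in a number of cases, under nondegeneracy assumptions, that one can add $\binom kr h^1(N)$ to this (cf. \cite{O1}, \cite{O2}, see also \cite{Z}). Using $\wedge^{r-1}E\cong E^\vee\otimes N$, we define
\begin{align*}
\gamma_{E,V}:\wedge^rV\otimes H^0(K_C\otimes N^{-1})&\longrightarrow V\otimes H^0(K_C\otimes E^\vee),\\
v_1\wedge\dots\wedge v_r\otimes u&\longmapsto \sum_i(-1)^{i-1}v_i\otimes u\,(v_1\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_r).
\end{align*}

\begin{theorem}\label{oss}
For all $C,N,r$ and $k$, every component of $\cG^k_{r,N}(C)$ passing through $(E,V)$ has dimension at least $\rho-g+\rk(\gamma_{E,V})$. This number equals $\rho-g+\binom kr h^1(N)$ whenever the multiplication map $\wedge^{r-1}V\otimes H^0(K_C\otimes N^{-1})\to H^0(K_C\otimes E^\vee)$ is injective.
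\end{theorem}

For canonical determinant and large genus we obtain an existence theorem in all ranks.

\begin{corollary}\label{bundles}
Fix $2\leq r\leq k-2$ and let $C$ be a general curve of sufficiently large genus. Set $\beta=\rho-g+\binom kr$. Then $\cG^k_{r,K_C}(C)$ has a component of dimension $\beta$, at whose general point $V$ generates $E$ and $\wedge^rV\to H^0(K_C)$ is injective, if and only if $\beta\geq 0$.
\end{corollary}

For example, rank three bundles with canonical determinant and seven sections have a component of dimension $g-15$, whereas $\rho-g=g-50$.

Part (1) of Theorem \ref{main} applies to the adjoint variety $X\subset \PP(\mathfrak g)$ of a simple group $G$ not of type $A$ or $C$. It gives a component of $\cS_g(X,L)/G$ of dimension $3g-4$ for all large $g$. Such maps generalize Petri relations, which are maps to the adjoint variety of type $A$. We do not prove that the image of this component in $\cM_g$ is a divisor. We also make no claim about other components, and our bounds on $g$ are not optimal: in the two classical cases those of \cite{B} and \cite{T} are much better.

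Theorems \ref{bound} and \ref{oss} are proved in Section 2 by a short argument of semiregularity type. The main work concerns existence. As observed in \cite{F1}, the condition $f^*L\cong K_C$ is hard to maintain under the usual degenerations. We use stable curves with rational components, on which this condition amounts to a matching of residues. In Section 3 we find a finite configuration of rational curves along which every compatible system of jets comes from a global section of $L$. In Section 4 we glue copies of these curves into a stable curve, and in Section 5 we supply the rational curves needed for Theorem \ref{main}.

\section{Gaussian maps and Harris' bound}

The correction terms come from the fact that a holomorphic $1$-form extends along every deformation of a curve. This is the mechanism behind Bloch's semiregularity \cite{Bl} and the cosections of \cite{KL} and \cite{CLL}. We state it in the form we need.

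Let $\pi:\cC\to B$ be a family of connected projective nodal curves over a smooth base, and let $q:Y\to\cC$ be a smooth quasi-projective morphism. Denote by $\Sec\to B$ the scheme of sections of $q$ over the fibres of $\pi$. We fix a finite dimensional space $W$ of sections of $q^*\omega_\pi$. For a section $\sigma$ over a fibre $C$, we put $T=\sigma^*T_{Y/\cC}$ and define
$$\gamma:W\to H^0(C,T^\vee\otimes\omega_C),\qquad w\mapsto\sigma^*(d_{Y/\cC}\,w).$$

\begin{lemma}\label{cosection}
Every component of $\Sec$ through $\sigma$ has dimension at least $\dim B+\chi(T)+\rk(\gamma)$. If $\gamma$ is surjective, then $\Sec\to B$ is smooth at $\sigma$.
\end{lemma}

\begin{proof}
The relative tangent space is $H^0(T)$. Let $R'\to R$ be a surjection of local Artin rings over $B$ whose kernel $I$ is killed by the maximal ideal, and let $\sigma_R$ be a deformation of $\sigma$ over $R$. Since $q$ is smooth, $\sigma_R$ has lifts $\sigma_i$ on the members of an affine cover of $\cC_{R'}$. The differences $\sigma_i-\sigma_j$ define the obstruction $o\in H^1(T)\otimes I$ to a global lift.

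For $w\in W$, the local forms $w(\sigma_i)$ lift the global form $w(\sigma_R)$, and
$$w(\sigma_i)-w(\sigma_j)=\langle\gamma(w),\sigma_i-\sigma_j\rangle .$$
Hence $\langle\gamma(w),o\rangle\in H^1(\omega_C)\otimes I$ is the obstruction to lifting $w(\sigma_R)$. It vanishes, because $\pi_*\omega_\pi$ is locally free and commutes with base change. By Serre duality all obstructions lie in the subspace $(\im\gamma)^\perp\subset H^1(T)$, of dimension $h^1(T)-\rk(\gamma)$.

By the standard argument (cf. \cite{K}, I.2), the completion of $\Sec$ at $\sigma$ is cut out by that many equations in a formal scheme which is smooth of relative dimension $h^0(T)$ over $B$. Both claims follow.
\end{proof}

\noindent\emph{Proof of Theorem \ref{oss}.}
The stack of rank $r$ bundles with determinant $N$ is smooth of dimension $(r^2-1)(g-1)$. Let $B$ be a smooth chart with universal bundle $\mathcal E$ on $C\times B$, and let $Y$ be the total space of $\mathrm{Hom}(\CC^k,\mathcal E)$. An element $v_1\wedge\dots\wedge v_r\otimes u$ of $W=\wedge^r\CC^k\otimes H^0(K_C\otimes N^{-1})$ defines the $K_C$-valued function $y\mapsto u\cdot y(v_1)\wedge\dots\wedge y(v_r)$ on $Y$. At a section given by a basis of $V$ we have $T=E^{\oplus k}$ and $\gamma=\gamma_{E,V}$. We apply Lemma \ref{cosection} and subtract $k^2$ for the choice of the basis, which gives the bound
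$$(r^2-1)(g-1)+k\chi(E)-k^2+\rk(\gamma_{E,V})=\rho-g+\rk(\gamma_{E,V}).$$
The last assertion holds because $\wedge^rV\to V\otimes\wedge^{r-1}V$ is injective.\hfill$\Box$

\medskip

We return to the pair $(X,L)$. The jet bundle and the Atiyah bundle $\Sigma:=J^\vee\otimes L$ sit in exact sequences
$$0\to\Omega_X\otimes L\to J\to L\to 0,\qquad 0\to\OO_X\to\Sigma\to T_X\to 0.$$
In terms of a local generator $\epsilon$ of $L$, a jet is a pair $(a,b)$ consisting of a scalar and a covector, and $j(a\epsilon)=(a,da)$. For a map $f$ from a smooth curve $C$ to $X$, we define the \emph{Gaussian map}
$$\psi_f:H^0(f^*J)\to H^0(K_C\otimes f^*L),\qquad (a,b)\mapsto (da-f^*b)\otimes\epsilon .$$
It does not depend on $\epsilon$. For $(\PP^r,\OO(2))$ one has $J\cong H^0(\OO(1))\otimes\OO(1)$, and $\psi_f$ is a multiple of the usual Gaussian map $s\otimes t\mapsto s\,dt-t\,ds$.

A section of $f^*J$ on a nodal curve is called \emph{holonomic} if $\psi_f$ kills it on the smooth locus. All sections in the image of $\gamma_f$ are holonomic.

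\medskip

\noindent\emph{Proof of Theorem \ref{bound}.}
Let $\cC\to B$ be a versal deformation of $C$ with $\dim B=3g-3$. Let $Y\to\cC\times X$ be the $\CC^*$-bundle of isomorphisms from $L$ to $\omega_\pi$. A section of $Y$ over $C$ is a pair $(f,\phi)$ with $\phi:f^*L\cong\omega_C$, and $T=f^*\Sigma$. Each $s\in H^0(L)$ defines the $\omega_\pi$-valued function $\phi\mapsto\phi(s)$ on $Y$.

Choose a coordinate $z$ on $C$ and write $\phi(\epsilon)=u\,dz$. The identification of $f^*J$ with $T^\vee\otimes\omega_C$ sends $(a,b)$ to $(a\,du+u\,b)\otimes dz$. The function defined by $s=a\epsilon$ is $ua\,dz$, so $\gamma=\gamma_f$. Since $\chi(f^*\Sigma)=-K_X\cdot f_*C-(n+1)(g-1)$, the result follows from Lemma \ref{cosection} after subtracting $1$ for the choice of $\phi$.\hfill$\Box$

\medskip

This setup applies equally to a stable curve $C$ with $f^*L\cong\omega_C$. The next statement extends Nagaraj's tangent space computation for spin curves (cf. \cite{N}).

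\begin{proposition}\label{criterion}
Let $C$ be a stable curve of genus $g$ and $f:C\to X$ a nondegenerate map with $f^*L\cong\omega_C$.
\begin{enumerate}
\item If every holonomic section of $f^*J$ lies in $\im(\gamma_f)$, then $(C,f)$ is in the closure of a regular component of $\cS_g(X,L)$.
\item If $\gamma_f$ is surjective, then this component dominates $\cM_g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B'$ be either $B$, or the smooth divisor in $B$ along which a given node persists, and let $\Sec'$ be the preimage of $B'$ in $\Sec$. At the point $\sigma=(f,\phi)$ we have an exact sequence
$$0\to H^0(T)\to T_\sigma\Sec'\to T_{[C]}B'\stackrel{\kappa}{\longrightarrow}H^1(T).$$

Consider the first order deformation obtained by regluing a disc around a smooth point $p\in C$ by the vector field $v\,\partial_z$, where $z$ is centred at $p$ and $v=1/z$. It is tangent to $B'$. Its image under $\kappa$ is represented, up to sign, by the Lie derivative $(vf',(vu)')$ of $\sigma$. Pairing this with a section $(a,b)$ of $f^*J$ gives
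$$\Res_p\bigl(a\,(vu)'+uv\,b(f')\bigr)dz=\Res_p\, vu\,\bigl(b(f')-a'\bigr)dz .$$
Since $u(p)\neq 0$, this vanishes exactly when $\psi_f(a,b)$ vanishes at $p$. Thus every section annihilating $\im(\kappa)$ is holonomic, and the assumption of (1) gives
$$\dim T_\sigma\Sec'\leq\dim B'+\chi(T)+\rk(\gamma_f).$$

By Lemma \ref{cosection}, $\Sec'$ is smooth of this dimension at $\sigma$. Comparing the dimensions for the various $B'$, we see that no node persists at a general nearby point of $\Sec$. As nondegeneracy is an open condition, (1) follows. Part (2) is the last assertion of Lemma \ref{cosection}.
\end{proof}

\section{Jets along rational curves}

From now on $X$ has dimension $n\geq 2$ and Picard number one, and $L$ is ample. We use two standard facts (cf. \cite{K}, II.3): a general deformation of a free rational curve avoids any given subset of codimension two, and a general deformation of a very free rational curve is an immersion.

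\begin{definition}
A \emph{link of order} $e\geq 1$ is a collection $\ell=(h,p_0,\dots,p_e)$ such that:
\begin{itemize}
\item $h:\PP^1\to X$ is an immersion of degree $2e$;
\item all summands of the normal bundle $N_h$ have degree at least $e$;
\item the $p_i\in\PP^1$ are distinct points.
\end{itemize}
The points $h(p_i)$ are the \emph{feet} of $\ell$. The link is \emph{strong} if all summands of $h^*\Sigma$ have degree at least $e+1$, or equivalently, if all summands of $h^*J$ have degree at most $e-1$.
\end{definition}

For any link the bundle $h^*T_X$ is ample, so links of order $e$ are parametrized by a smooth variety. Since $H^1(N_h(-e-1))=0$, the map from this variety to $X^{e+1}$ which records the feet is smooth. Strong links form an open subset.

We work in two settings at once, corresponding to the two parts of Proposition \ref{criterion}.
\begin{itemize}
\item[(A)] All links are allowed, and a section of $h^*J$ is \emph{admissible} if it is holonomic.
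\item[(B)] Only strong links are allowed, and every section of $h^*J$ is \emph{admissible}.
\end{itemize}
We fix an order $e$ for which allowed links exist. Unless stated otherwise, all links below are allowed and of order $e$.

\begin{lemma}\label{unique}
An admissible section vanishing at $e+1$ distinct points of $\PP^1$ is zero. In setting \emph{(B)}, $e$ points suffice.
\end{lemma}

\begin{proof}
In setting (B) this is clear from the degrees of $h^*J$. In setting (A), the underlying section of $h^*L=\OO(2e)$ has $e+1$ double zeros, so it vanishes. Our section then belongs to $N_h^\vee\otimes h^*L$, whose summands have degree at most $e$.
\end{proof}

A \emph{jet field} on a subset $\Gamma\subset X$ is a choice of an element $\alpha_x\in J_x$ for each $x\in\Gamma$. It \emph{fits} a link with feet in $\Gamma$ if some admissible section takes the value $\alpha_{h(p_i)}$ at $p_i$ for every $i$. The field $j(s)$ of a section $s\in H^0(L)$ fits every link.

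In setting (A), fitting implies a residue relation. Choose a coordinate $z$ with all $p_i$ finite, identify the sections of $h^*L$ with polynomials of degree at most $2e$, and put $P=\prod_i(z-p_i)$. The jet $\alpha_{h(p_i)}$ determines a value $s_i$ and a derivative $t_i$ along $h$. For a polynomial $s$ of degree at most $2e$, the residues of $s\,dz/P^2$ at the $p_i$ sum to zero. Hence a field fitting the link satisfies
\begin{equation}\label{residue}
\sum_{i=0}^e\rho_i(\alpha_{h(p_i)})=0,\qquad\text{where }\ \rho_i=\frac{1}{P'(p_i)^2}\Bigl(t_i-2s_i\sum_{k\neq i}\frac{1}{p_i-p_k}\Bigr).
\end{equation}

\begin{lemma}\label{anchor}
\emph{(1)} Let $x$ be a foot of some link and $U\subset X$ a dense open set. A jet field on $U\cup\{x\}$ which vanishes on $U$ and fits every link with feet in $U\cup\{x\}$ also vanishes at $x$.

\emph{(2)} There exist a set $A\subset X$ of at most $e(n+1)$ points, a surjective \'etale map $U'\to U$ onto a dense open subset of $X-A$, and linear maps
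$$\Phi_u:J_A:=\bigoplus_{a\in A}J_a\longrightarrow J_x\qquad(u\in U'\text{ lying over }x)$$
depending regularly on $u$, with the following property. For each $u$ there is a set $\cW(u)$ of at most $n+1$ links, whose zeroth foot is $x$ and whose other feet make up $A$, such that every jet field $\alpha$ fitting these links satisfies $\alpha_x=\Phi_u(\alpha|_A)$.
\end{lemma}

\begin{proof}
The links with zeroth foot $x$ form a variety which is smooth over $X^e$. Those whose other feet lie in a given dense open set are therefore dense in it.

We first treat setting (A). We claim that the functionals $\rho_0$ of the links with zeroth foot $x$ span $J_x^\vee$. Suppose they all kill $(a,b)\in J_x$. Moving $p_1$ while keeping $h$ fixed, we find from (\ref{residue}) that $s_0=t_0=0$. This means that $a=0$ and $b(h'(p_0))=0$. Since $h^*T_X$ is ample, $h'(p_0)$ fills an open subset of $T_xX$ as $h$ deforms with $h(p_0)=x$. Thus $b=0$, which proves the claim. Together with the density just noted, it gives (1).

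For (2), fix a foot $y$ and choose $n+1$ links with zeroth foot $y$ whose functionals $\rho_0$ form a basis. Let $A$ be the set of their other feet. By smoothness, over an \'etale neighbourhood $U'$ of $y$ these links extend to families in which the zeroth foot moves and the other feet stay fixed. Shrink $U'$ so that the functionals remain a basis and the image $U$ avoids $A$. Solving the $n+1$ equations (\ref{residue}) for $\alpha_x$ defines $\Phi_u$.

In setting (B), part (1) follows from Lemma \ref{unique}. For (2) we take a single family of links $(h_u,p_0,\dots,p_e)$ as above. Shrink $U'$ so that it is affine, its image avoids $A$, and $h^0(h_u^*J)$ is constant. By Lemma \ref{unique}, evaluation at $p_1,\dots,p_e$ identifies the spaces $H^0(h_u^*J)$ with a subbundle of a trivial bundle on $U'$. We obtain $\Phi_u$ by projecting onto this subbundle and evaluating at $p_0$.
\end{proof}

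The next statement is in the spirit of the converse to Abel's theorem (cf. \cite{G}): relations along a family of curves force local data to come from a global object.

\begin{lemma}\label{abel}
Let $\alpha$ be a regular section of $J$ on a dense open set $U\subset X$ which fits every link with feet in $U$. Then $\alpha=j(s)$ for some $s\in H^0(X,L)$.
\end{lemma}

\begin{proof}
We start with a general remark. If a rational section of a vector bundle on $X$ has regular pull-back under a general deformation of a link, then it is regular. Indeed, otherwise it has a pole along some divisor $D$, and it does so at every point of $D$ outside a subset of codimension two in $X$. A general deformation of the link avoids that subset, and it meets $D$ because the Picard number is one.

\emph{Setting} (A). Let $s$ be the section of $L|_U$ underlying $\alpha$. Take a link with feet in $U$ and a coordinate $z$ with $h(\infty)\in U$. Along $h$, the field $\alpha$ has a value $s(z)$ and a derivative $t(z)$, both rational functions. For all distinct finite $p_i\in h^{-1}(U)$, relation (\ref{residue}) reads
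\begin{equation}\label{identity}
\sum_{i=0}^e\Res_{p_i}\frac{s\,dz}{P^2}+\sum_{i=0}^e\frac{(t-s')(p_i)}{P'(p_i)^2}=0 .
\end{equation}
Let $p_0$ tend to $p_1$. The first sum stays bounded, since the two colliding residues add up to an integral over a fixed contour. In the second sum, the coefficient of $(p_0-p_1)^{-2}$ is a nonzero multiple of $(t-s')(p_1)$. Hence $t=s'$. The tangent vectors of links span $T_xX$ at a general point $x$, so $\alpha=j(s)$ on $U$.

Now put $Q=\prod_{i\geq 1}(z-p_i)$. Equation (\ref{identity}) becomes
$$\Bigl(\frac{s}{Q^2}\Bigr)'(p_0)=-\sum_{i=1}^e\Res_{p_i}\frac{s\,dz}{(z-p_0)^2Q^2}.$$
As a function of $p_0\in\CC$, the right hand side has poles only at $p_1,\dots,p_e$, where $s$ is regular. Thus $h^*s$ has no poles, and $s\in H^0(X,L)$ by the initial remark.

\emph{Setting} (B). Fix $h$ and $p_1,\dots,p_e\in h^{-1}(U)$, and let $p_0$ vary. By Lemma \ref{unique} the section of $h^*J$ which interpolates $\alpha$ does not depend on $p_0$, so it equals $h^*\alpha$. By the initial remark $\alpha\in H^0(X,J)$. We can then write $\alpha=j(s)+\theta$ with $s\in H^0(L)$ and $\theta\in H^0(\Omega_X\otimes L)$.

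View $\theta$ as a $1$-form on the $\CC^*$-bundle over $X$ on which sections of $L$ are functions of weight one. It has weight one and kills the Euler field. Its differential $d\theta$ defines a homomorphism $\Sigma\to\Sigma^\vee\otimes L=J$, which by Cartan's formula sends the Euler field to $\theta$. This homomorphism vanishes along every strong link for degree reasons. Strong links cover a dense subset of $X$, hence $\theta=0$.
\end{proof}

\begin{definition}
A \emph{web} is a nonempty finite set of allowed links, possibly of different orders. It is \emph{connected} if it cannot be split into two nonempty parts without common feet. A connected web with set of feet $\Gamma$ is \emph{rigid} if
\begin{enumerate}
\item every jet field on $\Gamma$ fitting all its links equals $j(s)|_\Gamma$ for some $s\in H^0(L)$, and
\item no nonzero section of $L$ vanishes on $\Gamma$.
\end{enumerate}
\end{definition}

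\begin{proposition}\label{web}
In both settings there is a rigid web consisting of at most $e(e+2)(n+1)^3$ links of order $e$. It can be enlarged to a rigid web containing links of any finitely many orders for which allowed links exist.
\end{proposition}

\begin{proof}
We use the data of Lemma \ref{anchor}(2) and start from one of the webs $\cW(u)$. To \emph{adjoin} a link $\ell$ with feet in $A\cup U$ means to add $\ell$ to the web together with, for each of its feet $x\in U$, the links $\cW(u)$ for some $u$ over $x$.

Every web $\cW$ obtained in this way is connected, and a field fitting its links is determined by its restriction to $A$. These fields thus form a subspace $S(\cW)\subset J_A$, which can only decrease when a link is adjoined. Moreover $H^0(L)$ injects into $S(\cW)$, because if $j(s)$ vanishes on $A$, then it vanishes on $U$.

We adjoin links of order $e$ for as long as this can make $S(\cW)$ smaller. Put $D=e(n+1)^2$, so that $\dim J_A\leq D$. The process stops after at most $D-h^0(L)$ steps. Let $\alpha$ belong to the final space $S(\cW)$. Since no further step removes $\alpha$, it has the following property. Given any link with feet in $A\cup U$, and any choice of points $u$ over its feet in $U$, the values $\alpha|_A$ and $\Phi_u(\alpha)$ fit that link.

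Suppose $u$ and $u'$ lie over the same point. Applying this property to the links of $\cW(u')$, with the choice $u$, we get $\Phi_u(\alpha)=\Phi_{u'}(\alpha)$. Hence $\Phi(\alpha)$ descends to a regular section of $J$ on $U$. Together with $\alpha|_A$, it forms a field on $A\cup U$ fitting every link with feet there. By Lemma \ref{abel} this field equals $j(s)$ on $U$ for some $s\in H^0(L)$. By Lemma \ref{anchor}(1) it equals $j(s)$ on $A$ as well. This gives the first condition for rigidity.

The second condition is achieved by adding at most $h^0(L)$ further sets $\cW(u)$. The total number of links is at most
$$(n+1)+D\bigl(1+(e+1)(n+1)\bigr)\leq(e+2)(n+1)D .$$
Finally, a link of any order can be deformed so that its feet lie in $U$, and adjoining it preserves rigidity.
\end{proof}

\section{Canonical curves with rational components}

We now turn a web into a stable curve on which $L$ becomes the dualizing sheaf. The use of curves with rational components to study Gaussian maps goes back to \cite{CHM}. Here each link contributes several components, all with the same map to $X$.

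\begin{proposition}\label{glue}
Let $\cW$ be a rigid web. Denote by $e_\ell$ the order of $\ell\in\cW$ and choose integers $m_\ell\geq 2$. There exist a stable curve $C$ of genus $1+\sum_\ell m_\ell e_\ell$ and a nondegenerate map $f:C\to X$ with $f^*L\cong\omega_C$, having the following property. In setting \emph{(A)} every holonomic section of $f^*J$ lies in $\im(\gamma_f)$, and in setting \emph{(B)} the map $\gamma_f$ is surjective.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the set of feet, and choose a generator $\epsilon_x$ of $L_x$ for each $x\in\Gamma$.

\emph{The block attached to a link.} Fix $\ell=(h,p_0,\dots,p_e)$ and write $m=m_\ell$. Choose an isomorphism $h^*L\cong K_{\PP^1}\otimes\OO(2e+2)$ and a form $P\in H^0(\OO(e+1))$ vanishing at the $p_i$. We choose $Q\in H^0(\OO(e+1))$ such that
$$\Res_{p_i}\frac{\epsilon_{h(p_i)}}{PQ}=1\qquad\text{for } i=0,\dots,e.$$
This is possible, since it prescribes a nonzero value of $Q$ at each of the $e+1$ points. The pencil spanned by $P$ and $Q$ has no base points. For general $c_1,\dots,c_{m-1}\in\CC$, the forms $Q_k=Q+c_kP$ therefore have simple zeros, disjoint from one another and from the $p_i$.

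Take copies $R_1,\dots,R_m$ of $\PP^1$, each mapped to $X$ by $h$. For a local section $s$ of $h^*L$ on $R_k$, we define a meromorphic $1$-form $\phi_k(s)$ by
$$\phi_1(s)=\frac{s}{PQ_1},\qquad \phi_m(s)=-\frac{s}{PQ_{m-1}},$$
$$\phi_k(s)=\frac{s}{PQ_k}-\frac{s}{PQ_{k-1}}=\frac{(c_{k-1}-c_k)\,s}{Q_{k-1}Q_k}\qquad(1<k<m).$$
Each $\phi_k$ is an isomorphism from $h^*L$ to the sheaf of $1$-forms with at most simple poles at the $2e+2$ zeros of its denominator.

Glue $R_k$ to $R_{k+1}$ along the $e+1$ zeros of $Q_k$. The formulas show that $\phi_k$ and $\phi_{k+1}$ have opposite residues at these points. The remaining poles are the points $p_i\in R_1$, which we call \emph{entries}, and the points $p_i\in R_m$, which we call \emph{exits}. The chosen generator of $L$ has residue $1$ at an entry and $-1$ at an exit.

\emph{Gluing the blocks.} For each $x\in\Gamma$, put the pairs $(\ell,i)$ with $h(p_i)=x$ in a cyclic order. Glue the exit of each pair to the entry of the next one. If there is only one pair, its exit is glued to its own entry. We obtain a nodal curve $C$ with a map $f:C\to X$. It is connected because the web is, and stable because each component has at least four nodes.

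At every node the two residue functionals on the fibre of $L$ are opposite. Hence the $\phi_k$ glue to an isomorphism $f^*L\cong\omega_C$. Comparing degrees gives $2g-2=\sum_\ell 2m_\ell e_\ell$. Since $\Gamma\subset f(C)$, the map $f$ is nondegenerate.

\emph{Sections of $f^*J$.} Let $\alpha\in H^0(f^*J)$, assumed holonomic in setting (A). Its restrictions to the components $R_k$ of a block are admissible sections of the same bundle $h^*J$. Consecutive ones agree at $e+1$ points, so by Lemma \ref{unique} they all equal a single section $\alpha_\ell$. In particular $\alpha$ takes the same value at an entry and at the corresponding exit.

Going around the cycle at $x\in\Gamma$, we see that $\alpha$ takes one value $\alpha_x\in J_x$ at all the nodes of that cycle. The field $(\alpha_x)_{x\in\Gamma}$ fits every link of $\cW$, so it equals $j(s)|_\Gamma$ for some $s\in H^0(L)$. Lemma \ref{unique} now gives $\alpha_\ell=h^*j(s)$ for every $\ell$, that is, $\alpha=\gamma_f(s)$.
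\end{proof}

Combining Propositions \ref{criterion}, \ref{web} and \ref{glue}, we obtain the following.

\begin{theorem}\label{links}
Suppose $X$ has links of orders $e_1,\dots,e_t$ with greatest common divisor $d$. Then $\cS_g(X,L)$ has a regular component for all large $g\equiv 1\bmod d$. For a single order $e$, it suffices that $g\equiv 1\bmod e$ and $g>2e^2(e+2)(n+1)^3$. If the links are strong, the component can be chosen to dominate $\cM_g$.
\end{theorem}

\begin{proof}
Take a rigid web whose links have exactly the given orders. The sums $\sum m_\ell e_\ell$ with all $m_\ell\geq 2$ include every large multiple of $d$. For a single order $e$ they include every multiple of $e$ which is at least $2e\cdot\#\cW$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{sharp}.}
By assumption, some irreducible family of maps $h:\PP^1\to X$ of degree $2e$ with $e+1$ marked points dominates $X^{e+1}$. We may take it to be a component of the space of all such pointed maps. Its general member is very free, hence an immersion with $H^1(N_h)=0$. By generic smoothness, the map $H^0(N_h)\to\bigoplus_i N_h|_{p_i}$ is surjective. Thus $H^1(N_h(-e-1))=0$, so we have a link of order $e$ and Theorem \ref{links} applies.\hfill$\Box$

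\section{Fano varieties of large index}

In this section $X$ is a Fano manifold with $\mathrm{Pic}(X)=\mathbb Z\cdot L$ and $L$ ample. We produce links by showing that a semistable bundle is almost balanced on suitable rational curves of large degree. The argument is the classical one of Grauert and M\"ulich, in the form for families of rational curves used in \cite{PRT}. It requires families whose evaluation map has irreducible general fibre.

\begin{lemma}\label{family}
There is an integer $\delta\geq 1$, equal to $1$ if $X$ is homogeneous, with the following property. For every $k\geq 2$ there is an irreducible open set $\cH\subset\mathrm{Mor}(\PP^1,X)$ of free maps of degree $k\delta$, such that the general fibre of $\ev:\cH\times\PP^1\to X$ is irreducible.
\end{lemma}

\begin{proof}
Let $M$ be an irreducible component of the space of one-pointed free rational curves, say of degree $d_0$. Suppose that the geometric generic fibre of $M\to X$ has $c$ irreducible components, and put $\delta=cd_0$. If $X=G/P$, we take for $M$ a family of lines. Then $M=G\times^PM_x$ with $P$ connected, so the fibre $M_x$ is irreducible and $\delta=1$.

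Over the geometric generic point of $X$, consider the stable maps built as follows. Take a contracted $\PP^1$ carrying the marked point, and attach to it $k$ curves from each of the $c$ components, at their marked points. These maps form an irreducible family which is invariant under the absolute Galois group of $\CC(X)$.

Since $T_X$ is globally generated on every component of such a curve, the evaluation map $\overline{\cM}_{0,1}(X,k\delta)\to X$ is smooth at these points, and their general deformations are irreducible free curves. Our family thus lies in a unique irreducible component of the geometric generic fibre. This component is Galois invariant, so it is defined over $\CC(X)$. Its closure is a component of $\overline{\cM}_{0,1}(X,k\delta)$ with irreducible general fibre over $X$. We take for $\cH$ the corresponding space of parametrized free curves.
\end{proof}

\begin{lemma}\label{GM}
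Let $\cV$ be a slope semistable vector bundle on $X$ and let $h\in\cH$ be general. Write $h^*\cV=\bigoplus_{i=1}^\nu\OO(a_i)$ with $a_1\geq\dots\geq a_\nu$. Then $a_i-a_{i+1}\leq 1$ for all $i$.
\end{lemma}

\begin{proof}
We shrink $\cH$ so that the splitting type is constant. Suppose $a_i\geq a_{i+1}+2$. The summands of degree at least $a_i$ form a subbundle $\cF\subset\ev^*\cV$. Differentiating $\cF$ along the fibres of the smooth map $\ev$ gives a homomorphism
$$T_{\ev}\longrightarrow\mathrm{Hom}(\cF,\ev^*\cV/\cF).$$

On $\{h\}\times\PP^1$, the source is an extension of $T_{\PP^1}$ by the kernel of $H^0(h^*T_X)\otimes\OO\to h^*T_X$, and this kernel is a sum of copies of $\OO(-1)$. The summands of the target have degree at most $-2$. The homomorphism is therefore zero.

As the general fibre of $\ev$ is irreducible, $\cF$ is generically the pull-back of a saturated subsheaf $\cF_0\subset\cV$. This is a subbundle away from a set of codimension two, which the general $h$ avoids. Hence $h^*\cF_0=\bigoplus_{k\leq i}\OO(a_k)$. Since $X$ has Picard number one, $\cF_0$ destabilizes $\cV$, a contradiction.
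\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.}
On a K\"ahler--Einstein Fano manifold the bundle $T_X$ is slope semistable (cf. \cite{Ko}). By a theorem of Tian \cite{Ti}, so is the extension of $T_X$ by $\OO_X$ with class $c_1(X)$. This extension is isomorphic to $\Sigma$, because $c_1(X)$ is a nonzero multiple of $c_1(L)$.

Let $e$ be a multiple of $\delta$, and let $h$ be a general member of a family of degree $2e$ given by Lemma \ref{family}. Both $h^*T_X$ and $h^*\Sigma$ have degree $2e\iota$. By Lemma \ref{GM}, their summands have degree at least
$$\frac{2\iota}{n}\,e-n\qquad\text{and}\qquad\frac{2\iota}{n+1}\,e-n$$
respectively.

If $2\iota\geq n+1$, the first number is at least $e$ for all large $e$. Then $h$ is very free, hence an immersion, and the summands of the quotient $N_h$ of $h^*T_X$ have degree at least $e$. Thus $X$ has links of order $e$ for every large multiple $e$ of $\delta$. If $2\iota\geq n+2$, the second number is at least $e+1$ for large $e$, and these links are strong.

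We conclude by applying Theorem \ref{links} to two consecutive large multiples of $\delta$. The formula in (2) is the dimension of a regular component minus $3g-3$.\hfill$\Box$

\medskip

\noindent\emph{Proof of Corollary \ref{bundles}.}
Let $X=G(r,k)$ be the Grassmannian of rank $r$ quotients of $\CC^k$ in its Pl\"ucker embedding. Like every rational homogeneous variety it is K\"ahler--Einstein. Here $n=r(k-r)$, $\iota=k$ and $h^0(L)=\binom kr$. A direct computation gives
$$\beta=(2\iota-n-1)(g-1)+\binom kr-k^2,\qquad 2\iota-n-1=3-(r-2)(k-r-2).$$

A point of $\cG^k_{r,K_C}(C)$ at which $V$ generates $E$, together with a basis of $V$, is the same as a map $f:C\to X$ together with an isomorphism $f^*L\cong K_C$. The map $\wedge^rV\to H^0(K_C)$ is injective precisely when $f$ is nondegenerate. If $2\iota-n-1>0$, then $\beta\geq 0$ for large $g$, and Theorem \ref{main}(2) gives the required component.

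If $2\iota-n-1=0$, then $(r,k)$ is $(3,8)$ or $(5,8)$, and $\beta=-8$. If $2\iota-n-1<0$, then $\beta<0$ for large $g$. In these two cases there is no such component: $PGL_k$ acts freely on nondegenerate maps, so the corresponding points have finite automorphism groups, and every component through them has nonnegative dimension.\hfill$\Box$

\end{document}
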